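# The left tail of the largest real Ginibre eigenvalue: an exact series and sharp asymptotics at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** FitzGerald, Tribe and Zaboronski found the left tail of the limiting law of the largest real eigenvalue of a real Ginibre matrix, with relative error $o(L^{-1+\mu})$. We replace their expansion by an explicit series that converges for every $L>0$. The true error is oscillatory and of order $e^{-\sqrt{2\pi}L}$. We then prove that their formula holds for $N\times N$ matrices uniformly across the spectrum, up to the opposite edge. Finally, we find an asymptotic equivalent for the probability of having a fixed number of real eigenvalues. This identifies a constant observed numerically by Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski.

## 1. Known results and new results

Consider an $N\times N$ matrix with independent $N(0,1)$ entries. Let $P_N(t)$ be the probability that it has no real eigenvalue in $(t,\infty)$. Let $p_{N,m}$ be the probability that it has exactly $m$ real eigenvalues.

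The limit $F(t)=\lim_N P_N(\sqrt N+t)$ exists [RS, PTZ]. Let $F_\gamma$ be the same limit when each real eigenvalue is kept independently with probability $\gamma$, so that $F_1=F$. For $0<a\le1$ put
$$
c(a)=\frac{\mathrm{Li}_{3/2}(a^2)}{2\sqrt{2\pi}},\qquad 
\Sigma(a)=\frac1{4\pi}\sum_{n\ge1}\frac{a^{2n}}{n}\Big(-\pi+\sum_{k=1}^{n-1}\frac1{\sqrt{k(n-k)}}\Big).
$$
The bracket is $O(n^{-1/2})$, so both functions are continuous at $a=1$. Write
$$
c=\frac{\zeta(3/2)}{2\sqrt{2\pi}},\qquad C_e=\tfrac12\log2+\Sigma(1),\qquad C_b=\log 2+\Sigma(1)\approx0.0627 .
$$

### Previous results

**The limiting law.** Poplavskyi, Tribe and Zaboronski [PTZ] proved $\log F(-L)=-cL+O(1)$. FitzGerald, Tribe and Zaboronski [FTZ1] improved this to
$$
\log F(-L)=-cL+C_e+o(L^{-1+\mu})\quad\text{for every }\mu>0. \tag{1}
$$
This is the best error term I know of for $F$. Baik and Bothner [BB] found the linear and constant terms of $\log F_\gamma(-L)$ for $\gamma<1$, with error $o(1)$. Expansions to constant order for wider classes of kernels are in [FTZ2, Bo].

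**Finite $N$.** Upper-tail deviations are studied in [XZ, BLO]. I know of no asymptotic equivalent for $P_N(\sqrt N-L)$ when $L$ grows with $N$.

**Few real eigenvalues.** Kanzieper et al. [KPTTZ] proved $\log p_{N,m}=-2c\sqrt N+o(\sqrt N)$ for even $N,m$ with $m=o(\sqrt N/\log N)$. Logarithmic asymptotics for $m$ of order $\sqrt N$ are in [BJLS]. The authors of [KPTTZ] found numerically that the constant term of $\log p_{N,0}$ is about $0.06268$. They noted that this is close to the Derrida–Zeitak bulk constant $C_b$ [DZ, Fo], and left the coincidence unexplained.

### New results

For $0<a\le 1$, $n\in\mathbb Z$ and $\operatorname{Re}p>0$, define, with the principal square root,
$$
\kappa_n=2\sqrt{\log(1/a)+i\pi n},\qquad 
X(p)=\exp\Big(\frac1{2\pi}\int_{\mathbb R}\frac{p\,\log(1-a^2e^{-k^2/2})}{p^2+k^2}\,dk\Big),\qquad 
w_n=\frac{X(\kappa_n)^2}{2\kappa_n^2}.
$$
When $a=1$ we have $\kappa_0=0$, and we set $w_0=1$. For a finite set $S\subset\mathbb Z$ put $\sigma(S)=\sum_{n\in S}n$ and
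$$
A_S(L)=\prod_{n\in S}w_ne^{-\kappa_nL}\prod_{\substack{m,n\in S\\ m<n}}\Big(\frac{\kappa_m-\kappa_n}{\kappa_m+\kappa_n}\Big)^2,\qquad A_\emptyset=1 .
$$

**Theorem 1 (exact tail).** Let $0<\gamma\le1$ and $a=\sqrt{\gamma(2-\gamma)}$. For every $L>0$,
$$
F_\gamma(-L)=\sqrt{\frac2{2-\gamma}}\;e^{-c(a)L+\Sigma(a)}\sum_{|S|\text{ even}}(-1)^{\sigma(S)}A_S(L). \tag{2}
$$
The sum converges absolutely. For every $\gamma$ it differs from $1$ by at most
$$
\exp\Big(\sum_{n\ge1}\frac{e^{-\sqrt{2\pi n}\,L}}{4\pi n}\Big)-1 .
$$
For $\gamma=1$ we have $\kappa_1=\sqrt{2\pi}(1+i)$, and as $L\to\infty$,
$$
\log F(-L)=-cL+C_e+\frac{|X(\kappa_1)|^2}{4\pi}\,e^{-\sqrt{2\pi}L}\sin\big(\sqrt{2\pi}L-2\arg X(\kappa_1)\big)+O\big(e^{-2\sqrt\pi L}\big). \tag{3}
$$

Since $X(\kappa_1)\ne0$, the rate $\sqrt{2\pi}$ is exact. By the equality in law used in [FTZ1], the theorem also applies to the rightmost particle of annihilating Brownian motions started from a half-line.

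**Theorem 2 (finite $N$).** There is an absolute constant $C$ such that, for all $N$ and all $0\le L\le2\sqrt N$,
$$
\Big|\frac{P_N(\sqrt N-L)}{F(-L)}-1\Big|\le C\Big(N^{-1/2}+e^{-(2\sqrt N-L)^2}\Big).
$$
Hence $P_N(\sqrt N-L)\sim e^{-cL+C_e}$ whenever $L\to\infty$ and $2\sqrt N-L\to\infty$. In particular, for fixed $x\in(-1,1)$,
$$
\log P_N(x\sqrt N)=-c(1-x)\sqrt N+C_e+O(N^{-1/2}).
$$

**Theorem 3 (few real eigenvalues).** For even $N$,
$$
\log p_{N,0}=-2c\sqrt N+C_b+O(N^{-1/2}).
$$
For every fixed $m\ge0$, as $N\to\infty$ with $N\equiv m \pmod 2$,
$$
p_{N,m}\sim\frac{(2N)^{m/2}}{m!}\,e^{-2c\sqrt N+C_b}.
$$

The condition $2\sqrt N-L\to\infty$ in Theorem 2 cannot be dropped. For even $N$, Theorem 3 gives $P_N(-\sqrt N)\ge p_{N,0}\sim\sqrt2\,e^{-2c\sqrt N+C_e}$.

### Sources of the ideas

Theorem 1 rests on an identity of Borodin–Okounkov type [BO]. Such identities are known for Wiener–Hopf and Wiener–Hopf plus Hankel operators [BC, BEW]. Our derivation imitates the relation between left and right reflection coefficients in scattering theory [DT]. The constant is found by Kac's method [Ka], as in [FTZ1].

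Reducing a Pfaffian to a determinant and a scalar goes back to Tracy and Widom, and was done for this ensemble in [RS]. The random walk in Section 7 is that of [PTZ]. To obtain relative errors at finite $N$, we use a Hardy inequality in place of a spectral gap.

## 2. Notation and quoted results

Let $g(x)=\pi^{-1/2}e^{-x^2}$, and let $G$ be convolution with $g$. Let $\phi_m$ be the $N(0,m)$ density, and $\phi=\phi_1=g*g$. We write $\chi_I$ for multiplication by $1_I$, $\langle f,h\rangle=\int fh$, and $f\otimes h$ for the kernel $f(x)h(y)$. The trace norm is $\|\cdot\|_1$.

Let $H_L$ have kernel $g(x+y-L)$ on $L^2(0,\infty)$. Let $M_L$ have kernel $\phi(x-y)$ on $L^2(0,L)$. Both are self-adjoint trace class contractions. With $Jf(x)=f(L-x)$ and $\varepsilon=\pm1$, put
$$
D_1^\varepsilon(a,L)=\det(1-\varepsilon aH_L),\qquad D_2^\varepsilon(a,L)=\det(1-a^2M_L)\big|_{\{Jf=\varepsilon f\}} .
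$$

Besides textbook facts, we use three published results.

**(A) The limiting law** [BB, Section 1.1, after an affine change of variable]. For $0<\gamma\le1$ and $a=\sqrt{\gamma(2-\gamma)}$,
$$
F_\gamma(-L)=\sum_{\varepsilon=\pm1}\sqrt{\frac{1+\varepsilon a}{2(2-\gamma)}}\;D_1^\varepsilon(a,L).
$$

**(B) Kac's identity** [Ka; see also FTZ1]. For a walk $(S_k)$ with $N(0,1)$ steps and $S_0=0$,
$$
2\phi_n(0)\,\mathbb E\Big[\max_{0\le k<n}S_k\,\Big|\,S_n=0\Big]=\Gamma_n:=\frac1{2\pi}\sum_{k=1}^{n-1}\frac1{\sqrt{k(n-k)}}.
$$

**(C) The Pfaffian formula** [Si, FN; normalised as in KPTTZ, Appendix A]. Let $e_k(x)=x^ke^{-x^2/2}$, $V_N=\operatorname{span}(e_0,\dots,e_{N-1})$ and $V=\bigcup_NV_N$. There is a skew form $\Omega_{\mathbb C}$ on $V$ with the following properties. For bounded measurable $\varphi$ put
$$
\Omega_\varphi(f,h)=\Omega_{\mathbb C}(f,h)+\frac12\iint\operatorname{sgn}(y-x)\,(\varphi f)(x)\,(\varphi h)(y)\,dx\,dy,\qquad m_\varphi(f)=\int\varphi f .
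$$
Fix a basis of $V_N$. Then $\mathbb E\prod_{\lambda\text{ real}}\varphi(\lambda)$ equals a constant independent of $\varphi$ times
$$
\operatorname{Pf}\Omega_\varphi\quad(N\text{ even}),\qquad 
\operatorname{Pf}\begin{pmatrix}\Omega_\varphi&m_\varphi\\-m_\varphi^{T}&0\end{pmatrix}\quad(N\text{ odd}).
$$
The form $\Omega_1$ vanishes on pairs of functions of equal parity, and $\Omega_1(e_{2j},-e_{2k}')=\sqrt{2\pi}\,(2j)!\,\delta_{jk}$.

## 3. The exact series

**Lemma 4.** For $0<a\le1$ and $L>0$,
$$
|A_S(L)|\le\prod_{n\in S\setminus\{0\}}\frac{e^{-\sqrt{2\pi|n|}\,L}}{8\pi|n|}. \tag{4}
$$
Each $w_n$, and hence each $A_S(L)$, is continuous as $a\uparrow1$.

*Proof.* Since $|\arg\kappa_n|\le\pi/4$, we have $|\kappa_m-\kappa_n|\le|\kappa_m+\kappa_n|$. Also $|\kappa_n|^2\ge4\pi|n|$ and $\operatorname{Re}\kappa_n\ge\sqrt{2\pi|n|}$. Since $\operatorname{Re}\frac p{p^2+k^2}>0$, we have $|X|\le1$. For $n\neq0$, continuity of $w_n$ follows by dominated convergence.

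It remains to treat $w_0$ for $a<1$. Substitute $k=\kappa_0v$, and use $a^2=e^{-\kappa_0^2/2}$ and $\int_{\mathbb R}\frac{\log(1+v^2)}{1+v^2}dv=2\pi\log2$. This gives
$$
\log w_0=\frac1\pi\int_{\mathbb R}\log\frac{1-e^{-y(v)}}{y(v)}\,\frac{dv}{1+v^2},\qquad y(v)=\tfrac12\kappa_0^2(1+v^2).
$$
So $0<w_0<1$, and $w_0\to1$ as $a\uparrow 1$ by monotone convergence. ∎

**Proposition 5.** For $0<a<1$, $L>0$, $\varepsilon=\pm1$ and $j\in\{1,2\}$,
$$
D_j^\varepsilon(a,L)=Z_j^\varepsilon\,e^{-c(a)L+\Sigma(a)}\sum_S\varepsilon^{|S|}(-1)^{j\sigma(S)}A_S(L),
$$
where $Z_1^\varepsilon=(1+\varepsilon a)^{-1/2}$ and $Z_2^\varepsilon=(1-a^2)^{(\varepsilon-1)/4}$.

*Proof.* For a finite measure $\mu$ write $\hat\mu(p)=\int e^{-px}\mu(dx)$, $p\in i\mathbb R$. The transform of $ag$ is $q(p)=ae^{p^2/4}$. Let $\mathcal A$ be the class of bounded, continuous, integrable functions on $[0,\infty)$, extended by zero. The convolution of two members of $\mathcal A$ lies in $\mathcal A$ and vanishes at $0$.

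**Step 1: factorisation.** Let $\ell=1_{[0,\infty)}\sum_{m\ge1}a^{2m}\phi_m/m\in\mathcal A$. Parseval's identity gives
$$
\int_0^\infty e^{-px}\phi_m(x)\,dx=\frac1{2\pi}\int\frac{p\,e^{-mk^2/2}}{p^2+k^2}\,dk\qquad(\operatorname{Re}p>0).
$$
Hence $X=e^{-\hat\ell}$. This extends $X$ continuously to $i\mathbb R$, where $X(p)X(-p)=1-q^2$. Expanding the exponential shows that $X$ is the transform of a finite measure on $[0,\infty)$, and that
$$
1/X=1+\hat\ell_*,\qquad \ell_*\in\mathcal A,\qquad \ell_*(0)=\ell(0)=2c(a). \tag{5}
$$

**Step 2: the dual kernel.** The function $X^2q^j/(1-q^2)=X^2\sum_{m\ge0}q^{j+2m}$ is the transform of a bounded, continuous, integrable function on $\mathbb R$. Call that function $x\mapsto h(-x)$. Then
$$
h(x)=\frac1{2\pi i}\int_{i\mathbb R}\frac{X^2q^j}{1-q^2}\,e^{-px}\,dp .
$$
The poles in the right half-plane are the $\kappa_n$. At these points $q=(-1)^n$ and $(1-q^2)'=-\kappa_n$.

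For $x>0$, close the contour along the right semicircles $|p|^2=4\pi(m+\frac12)$. For large $m$, $\log a+p^2/4$ stays at distance at least $1$ from $i\pi\mathbb Z$ on them, so $q^j/(1-q^2)$ is uniformly bounded there. Where $|\arg p|\le\pi/3$ we have $|e^{-px}|\le e^{-|p|x/2}$. On the rest of the arc, $|q|\le e^{-|p|^2/8}$. So the arc integrals tend to zero, and
$$
h(x)=\sum_{n\in\mathbb Z}(-1)^{jn}\,2\kappa_nw_n\,e^{-\kappa_nx}\qquad(x>0).
$$

Let $K_L$ have kernel $h(x+y+L)$ on $L^2(0,\infty)$. The last formula writes $K_L$ as a trace-norm convergent sum of rank one operators, and $\|K_L\|_1\to0$ as $L\to\infty$. Expand the determinant in principal minors and apply Cauchy's formula for $\det[1/(\kappa_m+\kappa_n)]$. The result is
$$
\det(1+\varepsilon K_L)=\sum_S\varepsilon^{|S|}(-1)^{j\sigma(S)}A_S(L). \tag{6}
$$

**Step 3: the resolvent equation.** Since $a<1$, the operators $1-\varepsilon aH_L$ and $1-a^2M_L$ are invertible. So there are a function $\beta$ on $\mathbb R$ and a measure $\mu$ on $[0,\infty)$ with
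$$
\begin{aligned}
j=1:&\quad \mu=\delta_0+\beta1_{(0,\infty)}, &&\beta(x)=\varepsilon a\int g(x+y-L)\,\mu(dy);\\
j=2:&\quad \mu=\delta_0+\varepsilon\delta_L+\beta1_{(0,L)}, &&\beta=a^2\phi*\mu .
\end{aligned}
$$
Indeed, solve the equation in $L^2$ of the relevant interval and extend $\beta$ by the displayed formula. By Cauchy–Schwarz, $\beta$ has Gaussian decay at $+\infty$. So $\mu$ is finite, and $\beta$ is bounded, continuous and integrable. For $j=2$, uniqueness gives $\beta(L-x)=\varepsilon\beta(x)$.

Put $\nu(x)=-\beta(-x)$ for $x\ge0$, and $R=1+\hat\nu$. We now take the transform of $\mu-\beta$.

For $j=1$ we get $\hat\mu(p)-\varepsilon qe^{-pL}\hat\mu(-p)=R(-p)$. Eliminating $\hat\mu(-p)$ with the same equation at $-p$ gives
$$
(1-q^2)\hat\mu(p)=R(-p)+\varepsilon qe^{-pL}R(p).
$$
For $j=2$ we get directly
$$
(1-q^2)\hat\mu(p)=R(-p)+\varepsilon e^{-pL}R(p).
$$
By (5), $R/X=1+\hat v$ with $v\in\mathcal A$ and
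$$
v(0)=2c(a)-\beta(0). \tag{7}
$$
Dividing by $X(-p)$, we obtain in both cases
$$
X\hat\mu=1+\hat v(-p)+\varepsilon e^{-pL}\Big(\frac{X^2q^j}{1-q^2}+1_{\{j=2\}}X^2\Big)(1+\hat v).
$$
Both $X\hat\mu$ and $e^{-pL}X^2(1+\hat v)$ are transforms of measures on $[0,\infty)$. Inverting the transform and restricting to the negative half-line therefore gives
$$
v(x)+\varepsilon h(x+L)+\varepsilon (K_Lv)(x)=0\qquad(x\ge0). \tag{8}
$$

**Step 4: differentiation in $L$.** We use the standard moving-endpoint formula
$$
\partial_s\log\det(1+K)_{L^2(s,b)}=-[(1+K)^{-1}K](s,s).
$$
After a translation, our three determinants have the following kernels and intervals.

| Determinant | Kernel $K$ | Interval |
|---|---|---|
| $D_1^\varepsilon$ | $-\varepsilon ag(x+y)$ | $(-L/2,\infty)$ |
| $D_2^\varepsilon$ | $-a^2(\phi(x-y)+\varepsilon\phi(x+y))$ | $(-L/2,0)$ |
| $\det(1+\varepsilon K_L)$ | $\varepsilon h(x+y)$ | $(L/2,\infty)$ |

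Thus $\partial_L\log D_j^\varepsilon=-\beta(0)/2$. For large $L$ the operator $1+\varepsilon K_L$ is invertible, and (8) gives $\partial_L\log\det(1+\varepsilon K_L)=v(0)/2$. By (7),
$$
D_j^\varepsilon(a,L)=\text{const}\cdot e^{-c(a)L}\det(1+\varepsilon K_L)
$$
for large $L$. The Fredholm series on the left and the series (6) are real-analytic in $L>0$. So the identity holds for all $L>0$.

**Step 5: the constant.** The constant equals $\lim_{L\to\infty}e^{c(a)L}D_j^\varepsilon$. Let $(B_k)$ be a walk with $N(0,\frac12)$ steps, conditioned on $B_0=B_{2n}=0$. With $k$ ranging over $0\le k<n$, put
$$
Y_1=\max B_{2k+1}-\min B_{2k},\qquad Y_2=\max B_{2k}-\min B_{2k}.
$$
Note that $H_L^2$ is the compression of $G\chi_{(-\infty,L)}G$ to $(0,\infty)$. Integrating over the starting point of the closed path gives
$$
\operatorname{tr}H_L^{2n}=\phi_n(0)\,\mathbb E(L-Y_1)_+,\qquad \operatorname{tr}M_L^n=\phi_n(0)\,\mathbb E(L-Y_2)_+ .
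$$
The steps are exchangeable, so $(B_{2k+1}-B_1)_k$ has the law of $(B_{2k})_k$. Also $\mathbb EB_1=0$. By (B), $\phi_n(0)\mathbb EY_j=\Gamma_n$. So both traces equal
$$
\frac L{\sqrt{2\pi n}}-\Gamma_n+\phi_n(0)\,\mathbb E(Y_j-L)_+ .
$$
The last term tends to $0$ as $L\to\infty$, and it is at most $\mathbb E|Y_j|=O(n)$.

For odd $m$, with cyclic indices,
$$
\operatorname{tr}H_L^m=\int_{(-L/2,\infty)^m}\prod_k g(x_k+x_{k+1})\,dx\ \uparrow\ \tfrac12,
$$
because $x\mapsto(x_k+x_{k+1})_k$ has determinant $2$. Centring the interval gives in the same way $\operatorname{tr}M_L^nJ\uparrow\int\phi_n(2x)\,dx=\frac12$.

Insert these limits in
$$
\log D_1^\varepsilon=-\sum_m\frac{(\varepsilon a)^m}m\operatorname{tr}H_L^m,\qquad 
\log D_2^\varepsilon=-\sum_n\frac{a^{2n}}{2n}\big(\operatorname{tr}M_L^n+\varepsilon\operatorname{tr}M_L^nJ\big).
$$
Dominated convergence applies because $a<1$. We have $\sum_n a^{2n}\Gamma_n/(2n)=\Sigma(a)-\frac14\log(1-a^2)$. The remaining terms tend to $-\frac\varepsilon4\log\frac{1+a}{1-a}$ for $j=1$, and to $\frac\varepsilon4\log(1-a^2)$ for $j=2$. The total is $\Sigma(a)+\log Z_j^\varepsilon$. ∎

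**Proof of Theorem 1.** For $\gamma<1$, substitute Proposition 5 in (A). The factors $\sqrt{1+\varepsilon a}$ cancel, and the sum over $\varepsilon$ removes the sets of odd size. This gives (2). The right side of (A) is continuous at $\gamma=1$. By Lemma 4, so is the right side of (2). Hence (2) also holds for $\gamma=1$.

The map $S\mapsto S\setminus\{0\}$ is a bijection from the sets of even size onto the finite subsets of $\mathbb Z\setminus\{0\}$. So (4) gives the stated bound.

At $a=1$ we have $A_S=A_{S\setminus\{0\}}$, so the sum may be taken over all finite $S\subset\mathbb Z\setminus\{0\}$. The sets $\{1\}$ and $\{-1\}$ contribute $-2\operatorname{Re}(w_1e^{-\kappa_1L})$, where $w_1=X(\kappa_1)^2/(8\pi i)$. This is the sine term in (3). Every other nonempty set has $\sum_{n\in S}\sqrt{2\pi|n|}\ge2\sqrt\pi$. By (4), these sets contribute $O(e^{-2\sqrt\pi L})$ in total for $L\ge1$. Taking logarithms gives (3). ∎

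## 4. Exact formulas at finite $N$

Let $N\ge3$ and $I_k=\int_0^\infty e_k$. Then $I_{k+1}=kI_{k-1}$ and $2I_kI_{k+1}=\sqrt{2\pi}\,k!$. Define, on all of $\mathbb R$,
$$
\psi_k=\frac{e_k}{(\sqrt{2\pi}\,k!)^{1/2}},\qquad T=\sum_{k=0}^{N-2}\psi_k\otimes\psi_k,\qquad \rho_k=\frac{e_k}{I_k},\qquad \eta=1_{(0,\infty)},
$$
$$
\theta=\tfrac12(\rho_{N-2}+\rho_{N-1}),\qquad\check\theta(x)=\theta(-x),\qquad\Theta(x)=\int_{-\infty}^x\theta .
$$
Then $\int_{-\infty}^0\theta=0$, $\int_0^\infty\theta=1$ and $\rho_{N-1}=\theta-(-1)^N\check\theta$.

Since $\sum_{k\ge0}\psi_k(x)\psi_k(y)=\phi(x-y)$, we have $\langle f,Tf\rangle\le\|Gf\|^2<\|f\|^2$ for real $f\ne0$. As $T$ has finite rank, $\|T\|<1$.

Differentiating the truncated exponential series gives
$$
(\partial_x+\partial_y)T=-\tfrac12(\rho_{N-1}\otimes\rho_{N-2}+\rho_{N-2}\otimes\rho_{N-1})=-\theta\otimes\theta+\check\theta\otimes\check\theta. \tag{9}
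$$
Hence $(T\eta)'=T(\cdot,0)-\theta=\phi-\theta$. Integrating from $-\infty$,
$$
\Theta=(G^2-T)\eta. \tag{10}
$$

Let $\langle\cdot,\cdot\rangle_*$ be the inner product on $V$ in which the $\psi_k$ are orthonormal. Differentiation is skew-symmetric for it, because $\psi_k'=\sqrt k\,\psi_{k-1}-\sqrt{k+1}\,\psi_{k+1}$. We claim that
$$
\Omega_1(f,-u')=\langle f,u\rangle_*\qquad(f,u\in V). \tag{11}
$$
By (C), this holds if $f$ and $u$ are both even or have opposite parity. If both are odd, write $f=-v'$ with $v\in V$ even. Then $\Omega_1(f,-u')=\Omega_1(u',-v')=\langle u',v\rangle_*=\langle u,f\rangle_*$, as claimed.

For even $N$, the next lemma is [KPTTZ, Lemma 1].

**Lemma 6.** Let $\varepsilon=(-1)^N$, and let $L^2_\varepsilon$ be the subspace of $L^2(\mathbb R)$ of parity $\varepsilon$. Then
$$
\sum_mp_{N,m}z^m=z^{(1-\varepsilon)/2}\det\big(1-(1-z^2)T\big)\big|_{L^2_\varepsilon}.
$$

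*Proof.* Take $\varphi\equiv z$ in (C). We have $-\frac12\iint\operatorname{sgn}(y-x)f(x)u'(y)\,dx\,dy=\langle f,u\rangle$. So (11) gives
$$
\Omega_z(\psi_j,-\psi_k')=\delta_{jk}-(1-z^2)\langle\psi_j,\psi_k\rangle .
$$
The form $\Omega_z$ vanishes on pairs of equal parity.

As a basis of $V_N$, take the $\psi_k$ and $-\psi_k'$ with $k\le N-2$ and $k\equiv N\pmod 2$. If $N$ is odd, add $\psi_0$. In that case $\psi_0$ is the only basis element with nonzero integral, so expanding along the border removes it and gives a factor proportional to $z$.

The remaining Pfaffian has zero diagonal blocks, so it equals the stated determinant up to sign. Setting $z=1$ fixes the constant. ∎

**Lemma 7.** Let $t\in\mathbb R$ and $\chi=\chi_{(t,\infty)}$. Let $u\in\Theta+V_{N-1}$ be the solution of $u=\Theta+T\chi u$, and put $b=\langle\check\theta,\chi u\rangle$. Then
$$
P_N(t)^2=\det(1-\chi T\chi)\Big(\sqrt{u(t)^2+b^2}+(-1)^Nb\Big).
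$$

*Proof.* **Reduction to a determinant.** For a skew matrix $\Omega$ of order $N$,
$$
\det(\Omega-\tfrac12mm^T)=\det\Omega-\tfrac12m^T\operatorname{adj}(\Omega)\,m .
$$
For even $N$ this is $(\operatorname{Pf}\Omega)^2$. For odd $N$ it is $-\frac12$ times the square of the bordered Pfaffian.

Put $\Lambda_t=\Omega_\varphi-\frac12m_\varphi\otimes m_\varphi$ with $\varphi=1_{(-\infty,t]}$, and $\Lambda=\Lambda_\infty$. By (C), $P_N(t)^2=\det\Lambda_t/\det\Lambda$ on $V_N$. From the definition,
$$
\Lambda_t(f,h)=\Lambda(f,h)+\int_t^\infty f(x)\int_{-\infty}^xh(y)\,dy\,dx. \tag{12}
$$

**Dual bases.** By (11), $\Lambda(f,-v')=\langle f,v\rangle_*=-\Lambda(-v',f)$ for $f,v\in V$. Also
$$
\Lambda(e_0,h)=-\sqrt{2\pi}\int_{-\infty}^0h .
$$
This is immediate for even $h$. For $h=-v'$ with $v$ even, both sides equal $\sqrt{2\pi}\,v(0)$.

It follows that $\Lambda(\cdot,\theta)$ vanishes on $e_0,e_0',\dots,e_{N-3}'$, which span $V_{N-1}$. Therefore
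$$
\Lambda(e_{N-1},\theta)=\Lambda(-e_{N-2}',\theta)=-\langle\theta,e_{N-2}\rangle_*=-I_{N-1}.
$$
Set $(f_j)=(\psi_0,\dots,\psi_{N-2},\rho_{N-1})$ and $(\Phi_k)=(\psi_0,\dots,\psi_{N-2},\Theta)$. We have shown that $\Lambda(f_j,-\Phi_k')=\delta_{jk}$, and the $f_j$ and $\Phi_k'$ lie in $V_N$. By (12) and a Schur complement,
$$
P_N(t)^2=\det\big[\delta_{jk}-\langle f_j,\chi\Phi_k\rangle\big]=\det(1-\chi T\chi)\,\big(1-\langle\rho_{N-1},\chi u\rangle\big).
$$
With $\alpha=\langle\theta,\chi u\rangle$, the last factor is $1-\alpha+(-1)^Nb$.

**A quadratic identity.** Differentiate $u=\Theta+T\chi u$, use (9), and integrate by parts:
$$
(1-T\chi)u'=(1-\alpha)\theta+b\,\check\theta+u(t)\,T(\cdot,t).
$$
Pair both sides with $\chi u$. The left side gives $\int_t^\infty u'\Theta=1-u(t)\Theta(t)-\alpha$. The right side gives $(1-\alpha)\alpha+b^2+u(t)(u(t)-\Theta(t))$. Hence
$$
(1-\alpha)^2=u(t)^2+b^2 .
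$$
Since $P_N(t)>0$ and $\det(1-\chi T\chi)>0$, we have $1-\alpha+(-1)^Nb>0$. So $1-\alpha$ is the positive root. ∎

## 5. Comparison estimates

From now on $N$ is large, and all constants are absolute. Put
$$
r=\sqrt N,\qquad d(x)=\big||x|-r\big|,\qquad W=1+d,\qquad\omega=e^{-d^2/4},
$$
$$
T^0=G\chi_{(-r,r)}G,\qquad E=T-T^0 .
$$

**Lemma 8.** For $l\in\{0,1\}$ and all real $x,y$,
$$
|\theta^{(l)}(x)-g^{(l)}(x-r)|\le \frac Cr\,\omega(x),\qquad|\partial_x^lE(x,y)|\le \frac Cr\,\omega(x)\omega(y). \tag{13}
$$
Moreover $\|WEW\|_1\le C/r$.

*Proof.* **The first bound.** Let $k=N+O(1)$, $x\ge0$ and $z=x-\sqrt k$. Then $\rho_k(x)=\rho_k(\sqrt k)\,e^{-Q(z)}$, where
$$
Q(z)=\tfrac12z^2+\sqrt k\,z-k\log(1+z/\sqrt k)\ge\tfrac12z^2 .
$$
Stirling's formula gives $\rho_k(\sqrt k)=\pi^{-1/2}+O(1/k)$.

For $|z|\le\sqrt k/2$ we have $Q=z^2+O(|z|^3/r)$ and $Q'=2z+O(z^2/r)$. So in this range
$$
|\rho_k^{(l)}(x)-g^{(l)}(z)|\le Cr^{-1}(1+z^4)e^{-z^2/2}.
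$$
For $|z|>\sqrt k/2$, each of $\rho_k^{(l)}(x)$ and $g^{(l)}(z)$ is $O(r^{-1}e^{-z^2/3})$. For $l=1$ this uses $\rho_k'=(I_{k+1}/I_k)(\rho_{k-1}-\rho_{k+1})$ and $I_{k+1}/I_k=O(r)$.

Since $\sqrt k=r+O(1/r)$, we get $|\rho_k^{(l)}(x)-g^{(l)}(x-r)|\le C\omega(x)/r$ for $x\ge0$. This proves the first bound for $x\ge0$.

For $x<0$ we have $\theta(x)=\pm\frac12(\rho_{N-1}-\rho_{N-2})(|x|)$. So $\theta^{(l)}(x)$ and $g^{(l)}(x-r)$ are both $O(\omega(x)/r)$ there.

**The second bound.** The kernel $T^0$ satisfies (9) with $\theta$ replaced by $g(\cdot-r)$. The first bound therefore gives
$$
|(\partial_x+\partial_y)\partial_x^lE|\le Cr^{-1}\omega(x)\omega(y). \tag{14}
$$
The function $T(x,y)-\phi(x-y)$ is divisible by $(xy)^{N-1}$. Hence, on the coordinate axes,
$$
\partial_x^lE(x,y)=\int_{|z|>r}g^{(l)}(x-z)\,g(y-z)\,dz\qquad(xy=0). \tag{15}
$$
For $|z|>r$ we have $d(x)\le|x-z|+|z|$, and so $\frac14(d(x)^2+d(0)^2)\le\frac12(x-z)^2+\frac34z^2$. Inserting this in (15) proves the second bound on the axis $y=0$. The axis $x=0$ is the same.

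In each quadrant, $\omega(x)\omega(y)=e^{-\varrho^2/4}$, where $\varrho$ is the distance to the point $(\pm r,\pm r)$ of that quadrant. Along one of the two rays $(x,y)\pm\tau(1,1)$, $\tau\ge0$, the squared distance to that point is at least $\varrho^2+2\tau^2$. Integrate (14) along this ray until it meets an axis, or to infinity, where $\partial_x^lE\to0$. This proves the second bound everywhere.

**The trace norm.** Write
$$
WEW=\big[W^{-1}(1+\partial)^{-1}\big]\,\big[(1+\partial)W^2EW\big].
$$
The first factor has kernel $W(x)^{-1}e^{y-x}1_{y<x}$, so its Hilbert–Schmidt norm is at most $\sqrt2$. By (13), the second has Hilbert–Schmidt norm $O(1/r)$. ∎

**Lemma 9 (Hardy inequality).** Let $I$ be an interval and let $f\in L^2(\mathbb R)$ be real. Suppose that $x_0$ is a finite endpoint of $I$, or that $f$ vanishes on $(-\infty,x_0)$. Then
$$
\int\frac{f(x)^2\,dx}{(1+|x-x_0|)^2}\le C\,\langle f,(1-G\chi_IG)f\rangle .
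$$

*Proof.* Let $v=Gf$ and $\mathcal E=\|f\|^2-\|v\|^2$. The form on the right is $\mathcal Q=\mathcal E+\|v\|^2_{L^2(I^c)}$. The Fourier multiplier of $\mathcal E$ is $1-e^{-k^2/2}$. It follows that $\|v'\|^2\le2\mathcal E$ and $\|f-v\|^2\le\mathcal E$.

Under either hypothesis, there is a half-line with endpoint $x_0$ on which $\int v^2\le\mathcal Q$. Integrating $(v^2)'$ over it gives $v(x_0)^2\le\mathcal Q+\|v'\|^2\le3\mathcal Q$.

Now write $f=(f-v)+(v-v(x_0))+v(x_0)$. The first and last terms have just been bounded. For the middle term use the classical Hardy inequality $\int(v-v(x_0))^2(x-x_0)^{-2}dx\le4\|v'\|^2$. ∎

**Lemma 10.** Let $A$ and $\Delta$ be self-adjoint operators on an $L^2$ space, with $A-1$ trace class. Let $U\ge1$ be a weight. Suppose that $A\ge c_0U^{-2}$ with $c_0>0$, and that $\|U\Delta U\|_1\le c_0/2$. Then
$$
\frac{\det(A-\Delta)}{\det A}=1+O\Big(\frac{\|U\Delta U\|_1}{c_0}\Big),\qquad\|U^{-1}(A-\Delta)^{-1}\xi\|\le\frac2{c_0}\|U\xi\| .
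$$

*Proof.* The operator $A$ is injective, hence invertible, and $\|U^{-1}A^{-1/2}\|^2\le1/c_0$. So $\Delta_0=A^{-1/2}\Delta A^{-1/2}$ has trace norm at most $\|U\Delta U\|_1/c_0\le\frac12$. Both claims follow from $A-\Delta=A^{1/2}(1-\Delta_0)A^{1/2}$. ∎

## 6. Proof of Theorem 3

Let $0<z<1$, $a=\sqrt{1-z^2}$ and $\varepsilon=(-1)^N$. Lemma 9 with $x_0=\pm r$ gives
$$
1-a^2T^0\ge1-T^0\ge c_0W^{-2}
$$
for an absolute $c_0>0$. The operators $T$, $T^0$ and $W$ preserve parity. By Lemmas 8 and 10, uniformly in $z$,
$$
\det(1-a^2T)\big|_{L^2_\varepsilon}=(1+O(1/r))\det(1-a^2T^0)\big|_{L^2_\varepsilon}=(1+O(1/r))\,D_2^\varepsilon(a,2r). \tag{16}
$$
The last step uses $\det(1-AB)=\det(1-BA)$.

Now apply Lemma 6 and Proposition 5. The power of $z$ cancels $Z_2^\varepsilon$. By (4), only $S=\emptyset$ and $S=\{0\}$ are not exponentially small. So, uniformly in $0<z<1$,
$$
\sum_mp_{N,m}z^m=(1+O(1/r))\;e^{-2rc(a)+\Sigma(a)}\Big(1+\varepsilon w_0e^{-2r\kappa_0}+O(e^{-r})\Big). \tag{17}
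$$
For even $N$, let $z\to0$. Then $w_0\to1$ and $\kappa_0\to0$, and we obtain the first claim.

For the second claim, fix $x>0$ and take $z=x/\sqrt{2N}$. Then $r\kappa_0\to x$ and $w_0\to1$. The standard expansion $\mathrm{Li}_{3/2}(e^{-y})=\zeta(3/2)-2\sqrt{\pi y}+O(y)$, with $y=\kappa_0^2/2$, gives $c(a)=c-\kappa_0/2+O(\kappa_0^2)$. So along $N$ of fixed parity, (17) yields
$$
e^{2cr-C_b}\sum_m\frac{p_{N,m}}{(2N)^{m/2}}\,x^m\longrightarrow\frac{e^x+\varepsilon e^{-x}}2 .
$$
The polynomials on the left have nonnegative coefficients and converge for every $x>0$. They are therefore locally uniformly bounded on $\mathbb C$. By Vitali's theorem they converge locally uniformly, so their coefficients converge. ∎

*Remark.* Letting $N\to\infty$ in [Fo, Proposition 1] shows that $D_2^+(1,L)$ is the limiting bulk probability of a gap of length $L$. So (16) says that $p_{N,0}$ equals this probability at $L=2\sqrt N$, up to a factor $1+O(N^{-1/2})$. This explains the coincidence noticed in [KPTTZ].

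## 7. Proof of Theorem 2

Put
$$
t=r-L,\qquad s=t+r=2r-L\ge0,\qquad\delta=r^{-1}+e^{-s^2},\qquad\chi=\chi_{(t,\infty)},
$$
$$
T^1=G\chi_{(-\infty,r)}G,\qquad T^-=G\chi_{(-\infty,-r)}G .
$$
Then $T-T^1=E-T^-$. Until Step 5, assume that $\delta$ is smaller than a suitable absolute constant.

**Step 1: the determinant.** On $(t,\infty)$ let $U(x)=1+\min(|x-r|,\,x-t)$. Since $t\ge-r$, we have $U\le W$. Lemma 9 with $x_0=r$ and $x_0=t$ gives $1-\chi T^1\chi\ge c_0U^{-2}$ on $L^2(t,\infty)$. Since $T^-\ge0$,
$$
\|U\chi T^-\chi U\|_1=\int_t^\infty U(x)^2\,T^-(x,x)\,dx\le\int_s^\infty(1+y)^2e^{-2y^2}dy\le Ce^{-s^2}.
$$
Lemmas 8 and 10 now give, on $L^2(t,\infty)$,
$$
\det(1-\chi T\chi)=(1+O(\delta))\det(1-\chi T^1\chi),\qquad\|U^{-1}(1-\chi T\chi)^{-1}\xi\|\le C\|U\xi\|. \tag{18}
$$

**Step 2: a model for $u$.** Let $(B_k)$ be a walk with $N(0,\frac12)$ steps and $B_0=x$. Let $u_1(x)$ be the probability that it exceeds $r$ at an odd time before it is at most $t$ at a positive even time. Conditioning on the first two steps gives
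$$
u_1=G1_{(r,\infty)}+T^1\chi u_1 .
$$
We claim that, for $x\ge t$,
$$
u_1(t)\ge\frac{1}{C(1+L)},\qquad u_1(x)\le C\,\frac{1+x-t}{1+L},\qquad1-u_1(x)\le C\,\frac{1+|x-r|}{1+L}. \tag{19}
$$

To prove this, consider a walk with $N(0,1)$ steps started at $x\in[t,r]$. Let $\Pi(x)$ be the probability that its first position outside $(t,r]$ at a positive time lies on the right. A standard normal variable $Z$ satisfies $\mathbb E[Z-y\mid Z>y]\le1$ for $y\ge0$. So the conditional mean overshoots $o_\pm$ on the two sides lie in $[0,1]$. Optional stopping gives $x-t=\Pi\,(L+o_+)-(1-\Pi)\,o_-$. Hence
$$
\Pi(x)\le\frac{x-t+2}{L+1},\qquad1-\Pi(x)\le\frac{r-x+2}{L+1},\qquad\Pi(t)\ge\frac{(2\pi)^{-1/2}}{L+1}.
$$
For the last bound, note that at $x=t$ the first step alone contributes $(2\pi)^{-1/2}$ to $(1-\Pi)o_-$.

Whenever $B_k>r$, the conditional probability that $B_{k+1}>r$ is at least $\frac12$. Comparing with the walk $(B_{2k})$ by the strong Markov property gives $\Pi/2\le u_1\le2\Pi$ on $[t,r]$. This proves the first two bounds in (19), the second being trivial for $x>r$.

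In the same way, $1-u_1(x)$ is at most twice the probability that $(B_{2k+1})_{k\ge0}$ enters $(-\infty,t]$ before $(r,\infty)$. Given $B_1=y\in\mathbb R$, that probability is at most $(|r-y|+2)/(L+1)$. Averaging over $y$ proves the third bound.

We need two consequences of (19):
$$
|\chi u_1-\eta|\le\frac{CW}{1+L}\ \text{ on }\mathbb R,\qquad (G\chi u_1)(z)\le\frac{Ce^{-s^2}}{1+L}\ \text{ for }z\le-r. \tag{20}
$$
For the first, there are three nontrivial ranges.

- If $x>\max(0,t)$, use the third bound in (19).
- If $t<x\le0$, use the second bound and $1+x-t\le W(x)$.
- If $0<x\le t$, use $W(x)\ge1+L$.

For the second, use $g(y-z)\le e^{-s^2}g(y-t)$ for $y>t$, and the second bound in (19).

**Step 3: comparing $u$ with $u_1$.** Let $u$ and $b$ be as in Lemma 7, and put $v=u-u_1$. Both $u$ and $u_1$ tend to $1$ at a Gaussian rate at $+\infty$, so $\chi v\in L^2$. We have $v=\xi+T\chi v$, where by (10)
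$$
\begin{aligned}
\xi&=\Theta-G1_{(r,\infty)}+(E-T^-)\chi u_1\\
&=E(\chi u_1-\eta)+G\chi_{\{|z|>r\}}(G\eta-\eta)-T^-\chi u_1 .
\end{aligned}
$$
For $x\ge t$, each of these three terms is $O(\delta\,\omega(x)/(1+L))$.

- For the first term, this follows from (13) and (20).
- For the second, use $|G\eta-\eta|\le g$. By (15) and (13), the term is at most $E(x,0)\le Cr^{-1}e^{-r^2/4}\omega(x)$ in absolute value, and $L\le2r$.
- For the third, use (20) and $G1_{(-\infty,-r)}(x)\le e^{-(x+r)^2}\le\omega(x)$.

By (18), $\|U^{-1}\chi v\|\le C\delta/(1+L)$.

By (13), $|T(t,y)|\le\phi(t-y)+C\omega(y)$ and $|\check\theta|\le C\omega$. So $UT(t,\cdot)$ and $U\check\theta$ are bounded in $L^2(t,\infty)$. By Cauchy–Schwarz, both $v(t)=\xi(t)+\langle T(t,\cdot),\chi v\rangle$ and $\langle\check\theta,\chi v\rangle$ are $O(\delta/(1+L))$.

Since $\langle\check\theta,\eta\rangle=0$, we can write
$$
b=\langle\check\theta,\chi v\rangle+\big\langle\check\theta-g(\cdot+r),\,\chi u_1-\eta\big\rangle+(G\chi u_1)(-r)-(G\eta)(-r).
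$$
By (13), (20) and $G\eta(-r)\le e^{-r^2}$, this is also $O(\delta/(1+L))$. The lower bound in (19) now gives
$$
\sqrt{u(t)^2+b^2}+(-1)^Nb=(1+O(\delta))\,u_1(t). \tag{21}
$$

**Step 4: identifying the main term.** Lemma 7, (18) and (21) give
$$
P_N(r-L)^2=(1+O(\delta))\,\Psi(L),\qquad\Psi(L)=\det(1-\chi T^1\chi)\,u_1(t).
$$
By translation invariance, $\Psi$ depends only on $L=r-t$ and not on $N$. Letting $N\to\infty$ with $L$ fixed shows that $\Psi(L)=F(-L)^2$. This proves the inequality of Theorem 2 when $N\ge N_0$ and $s\ge s_0$, for suitable absolute constants with $2\sqrt{N_0}\ge s_0$.

**Step 5: the remaining cases.** Here $\delta$ is bounded below, so it suffices to bound $P_N(t)/F(-L)$ from above. By Theorem 1 and monotonicity, $e^{cL}F(-L)$ lies between two positive constants for all $L\ge0$.

If $N<N_0$, then $L$ is bounded, and the ratio is bounded. If $N\ge N_0$ and $s<s_0$, then
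$$
P_N(t)\le P_N(-r+s_0)\le CF(-2r+s_0)\le C'F(-L).
$$
The other assertions of Theorem 2 follow from (3). ∎
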